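\documentclass[10pt]{amsart}
\usepackage{tikz}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\hypersetup{colorlinks, linkcolor={teal}, citecolor={teal}, urlcolor={teal}}
\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of the Erd\H{o}s conjecture for axis-parallel squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Let $g(n)$ be the largest sum of the side lengths of $n$ non-overlapping axis-parallel squares in a unit square.
    Baek, Koizumi and Ueoro proved that $g(k^2+2c+1)=k+(c/k)$ for $-k<c<k$.
    We give a shorter proof, which treats all $c$ at once and relies on no earlier result.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
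\tableofcontents

\section{Introduction}

Place $n$ squares with disjoint interiors in a unit square, and write $f(n)$ for the largest possible sum of their side lengths.
A conjecture of Erd\H{o}s \cite{Erdos94} asserts that $f(k^2+1)=k$.
Constructions of Erd\H{o}s-Soifer \cite{ES95} and Campbell-Staton \cite{CS05} led them to predict that $f(k^2+2c+1)=k+(c/k)$ whenever $-k<c<k$, and Praton \cite{Praton08} deduced this prediction from the conjecture of Erd\H{o}s.
For recent work on $f(n)$, see Singh \cite{Singh26} and Yang \cite{Yang26}.

This note concerns the variant $g(n)$ of Staton-Tyler \cite{ST07}, in which only \emph{axis-parallel} squares in $[0,1]^2$ are allowed.
Our purpose is to simplify the proof of the following theorem of Baek-Koizumi-Ueoro \cite{BKU24}.

\begin{theorem}\label{intro}
    If $k$ and $c$ are integers and $-k<c<k$, then $g(k^2+2c+1)=k+(c/k)$.
\end{theorem}

The idea is to modify the usual area bound.
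Suppose that $n=k^2+2c+1$ squares with sides $d_i$ are packed in a square of side $k$.
Summing $(d_i-1)^2\geq 0$ and comparing areas gives $\sum d_i\leq k^2+c+\frac12$, which is too large by $\frac12$.
We sum instead
\[
    (m_i-1)(d_i-1)\geq 0,
\]
where $m_i$ is a suitable rounding of $d_i$ to an integer.
The extra $\frac12$ then disappears because $\sum m_i$ is an integer.

The closest earlier work is \cite{BKU24} itself, and we owe two ideas to it.
That paper proves the case $c=0$ in two ways.
Koizumi and Ueoro introduce the shifted vertical lines and the crossing numbers $m_i$ used below; they then sort the squares into three classes and balance separate estimates for these classes against each other.
Baek shifts a lattice in both directions, and applies $pq\geq p+q-1$ to the numbers $p,q$ of lattice columns and rows meeting a square.
The case $c\neq 0$ is then obtained by carrying over to $g(n)$ the reduction of Praton, which uses embeddings in larger grids, an induction on $c$, and a passage to the limit.

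Our observation is that Baek's inequality remains true when one of the two counts is replaced by the side length itself.
In this form it needs neither the three classes nor the second shift and the lattice count.
We also sum it over an arbitrary number of squares, so that Praton's reduction is not needed.
(Baek's count could be extended to all $c$ in the same way, but it would still require both shifts.)

\section{The proofs}

Throughout, we enlarge the unit square by a factor of $k$.
Thus $k\,g(n)$ is the largest total side length of $n$ axis-parallel squares packed in $[0,k]^2$.

\begin{theorem}\label{upper}
    Let $k\geq 1$ and $c$ be integers with $n:=k^2+2c+1\geq 1$. Then $k\,g(n)\leq k^2+c$.
\end{theorem}

\begin{proof}
    Take a packing by squares $S_1,\dots,S_n$ with sides $d_1,\dots,d_n$, and put $D:=\sum d_i$.
    Delete the top and right edges of each square, so that the $S_i$ are disjoint subsets of $[0,k)^2$.
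    For $t\in[0,1)$, let $m_i$ count how many of the $k$ vertical lines
    \[
        x=t,\quad x=t+1,\quad\dots,\quad x=t+k-1
    \]
    meet $S_i$ (\Cref{fig:lines}).
    As $t$ runs over $[0,1)$, these lines sweep $[0,k)^2$ exactly once, so the mean value of $m_i$ is $d_i$.
    We can therefore fix $t$ so that the integer $M:=\sum m_i$ is at least $D$.

    If $d_i<1$ then $m_i\leq 1$, and if $d_i\geq 1$ then $m_i\geq 1$.
    Hence $(m_i-1)(d_i-1)\geq 0$, that is, $m_i+d_i\leq 1+m_id_i$.
    Now $S_i$ covers a length $m_id_i$ of the lines, whose total length in $[0,k)^2$ is $k^2$.
    Summing over $i$ gives
    \[
        M+D\;\leq\; n+\sum m_id_i\;\leq\; n+k^2\;=\;2(k^2+c)+1.
    \]
    If $D>k^2+c$, then $M\geq k^2+c+1$, and this inequality fails.
    So $D\leq k^2+c$.
\end{proof}

\begin{figure}[ht]
    \begin{tikzpicture}[scale=1.15]
    \filldraw[fill=black!10] (0,0) rectangle (1.6,1.6);
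    \filldraw[fill=black!10] (1.6,0) rectangle (3,1.4);
    \filldraw[fill=black!10] (0,1.6) rectangle (1.4,3);
    \filldraw[fill=black!10] (1.6,1.4) rectangle (2.3,2.1);
    \filldraw[fill=black!10] (2.3,1.4) rectangle (3,2.1);
    \filldraw[fill=black!10] (1.4,2.1) rectangle (2.3,3);
    \draw (0,0) rectangle (3,3);
    \foreach \x in {0.2,1.2,2.2} {\draw[thick,dashed] (\x,-0.25) -- (\x,3.25);}
    \node at (0.7,0.8) {$2$};
    \node at (2.6,0.7) {$1$};
    \node at (0.7,2.3) {$2$};
    \node at (1.9,1.75) {$1$};
    \node at (2.65,1.75) {$0$};
    \node at (1.8,2.55) {$1$};
    \node[below] at (0.2,-0.25) {$t$};
    \node[below] at (1.2,-0.25) {$t+1$};
    \node[below] at (2.2,-0.25) {$t+2$};
    \end{tikzpicture}
    \caption{The numbers $m_i$ for a packing with $k=3$, $n=6$}
    \label{fig:lines}
\end{figure}

To complete the proof of \Cref{intro}, we recall the matching packings, which are due to Erd\H{o}s-Soifer \cite{ES95} and Campbell-Staton \cite{CS05}.

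\begin{corollary}
    If $k$ and $c$ are integers and $-k<c<k$, then $g(k^2+2c+1)=k+(c/k)$.
\end{corollary}

\begin{proof}
    By \Cref{upper}, it is enough to pack $k^2+2c+1$ axis-parallel squares of total side length $k^2+c$ in $[0,k]^2$.
    Start from the grid of $k^2$ unit cells.
    For $c=0$, exchange one cell for two squares of side $1/2$.
    For $c\neq 0$, put $a:=|c|$ and $b:=|c+1|$, and exchange an $a\times a$ block of cells for a $b\times b$ array of squares of side $a/b$, leaving the block empty if $b=0$.
    The number of squares is then $k^2-a^2+b^2=k^2+2c+1$.
    Since $ab=c(c+1)$, their total side length is $k^2-a^2+ab=k^2+c$.
\end{proof}

\end{document}
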